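\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,graphicx,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\qc}[1]{[\![#1]\!]}

\begin{document}
\title{Near-Optimal Decoding of Multidimensional Quantum Block Turbo Codes up to the Maximum-Likelihood Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multidimensional quantum block turbo codes are multilayer products of small stabilizer codes. When the constituents carry several logical qubits, exact message passing takes exponential time, and the fast decoders in use are heuristic. We give a list decoder whose failure probability on $N$ qubits is at most $1+1/N$ times the optimum. For any constituents of bounded length, we prove that its expected running time is $N^{1+o(1)}$ on every Pauli channel below the maximum-likelihood threshold. A second decoder attains the optimal error exponent in almost linear worst-case time, including for the constant-rate Hamming and BCH families.
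\end{abstract}

\section{Introduction}

Block turbo decoding replaces maximum-likelihood (ML) decoding by a dialogue between small soft-input soft-output (SISO) units \cite{Pyndiah}. Jebari, Anet Neto, Pyndiah and de Bougrenet de la Tocnaye applied it to products of two stabilizer codes \cite{QBTC}, and then to any number of layers \cite{MQBTC}. From simulations of these quantum block turbo codes (QBTCs) in two and three dimensions, they estimate depolarizing thresholds near $0.13$ for the constituent $\qc{8,3,3}$ and $0.10$ for $\qc{11,5,3}$. The same construction gives the concatenated Hamming codes \cite{YK} and the many-hypercube codes \cite{Goto}.

With one logical qubit per constituent, Poulin's message passing is both optimal and fast \cite{Poulin}. With $k>1$ logical qubits, the exact message after $L$ layers has $4^{k^L}$ entries. Existing decoders therefore use marginals \cite{MQBTC}, candidate lists \cite{Goto,Kakizaki}, greedy revision of earlier decisions \cite{Zhang}, or learned messages \cite{Wu}. The last of these reaches a depolarizing pseudo-threshold of $0.123$ for $\qc{15,7,3}$. All are assessed by simulation. To our knowledge, none has been shown to stay within a bounded factor of the optimal failure probability. For general stabilizer codes, optimal decoding is \#P-hard \cite{IP}.

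We show here that multidimensional QBTCs can be decoded almost optimally, in almost linear expected time, whenever their constituents are bounded and the noise is below the ML threshold. The reason is that few logical errors can then compete with the true one. The exact messages are concentrated on short lists, and a decoder can certify that it has kept enough of them.

Several ingredients are borrowed. We start from Poulin's recursion \cite{Poulin} and prune it by a threshold, as in the T-algorithm \cite{Simmons}. The closest decoders for these codes are the list decoders of \cite{Goto,Kakizaki}. Pruning and certification have also been studied for quantum LDPC codes \cite{LU,Cert}. Our proofs use the link between search effort and R\'enyi entropy \cite{Guess}, Bhattacharyya recursions \cite{Polar}, hierarchical fault counting \cite{AB} and exponential tilting \cite{SGB}. Lemma~\ref{lem:count} is inspired by the fact that light words of a classical tensor code have low rank \cite{GGR}.

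Section~\ref{sec:codes} sets up the codes and the noise, and Section~\ref{sec:dec} describes the two decoders. Section~\ref{sec:res} states and proves the results. Section~\ref{sec:concl} discusses their limits.

\section{Multidimensional product codes}\label{sec:codes}

Let $\cP=\mathbb F_2^2$ be the single-qubit Pauli group modulo phases. Logarithms are natural. Layers are numbered from the innermost one, which faces the channel. Layer $l\ge1$ uses an $\qc{n_l,k_l,d_l}$ stabilizer code with $k_l\ge1$, $d_l\ge2$ and any Clifford encoder. Undoing the encoder maps an error $x\in\cP^{n_l}$ to a syndrome $\sigma(x)$ and a logical error $\lambda(x)\in\cP^{k_l}$. The map $(\sigma,\lambda)$ is linear and onto, and its kernel is the stabilizer. By the definition of distance,
\begin{equation}\label{eq:dist}
\sigma(x)=0,\ \lambda(x)\ne0\ \Longrightarrow\ \mathrm{wt}(x)\ge d_l .
\end{equation}

We assume throughout that $d_l\le\bar d$ for a constant $\bar d$, and that $\log n_l=O(l)$. The constituents are \emph{bounded} if $n_l\le\bar n$ for a constant $\bar n$, as when one code is repeated. The assumption also covers the \emph{growing families} discussed in \cite{YK,MQBTC}. These use Hamming codes, or BCH codes of fixed designed distance, of length $2^{l+c}-1$ for a constant $c$.

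Let $N_l$, $K_l$ and $D_l$ be the products of the first $l$ values of $n_i$, $k_i$ and $d_i$, and put $G_l=\cP^{K_l}$. Note that $D_l\ge2^l$ and $\log N_l=O(l^2)$.

A level-$0$ block is a physical qubit. A level-$l$ block $b$ consists of $n=n_l$ blocks $b_1,\dots,b_n$ of level $l-1$, called its children. A tuple $\bu=(u_1,\dots,u_n)\in G_{l-1}^n$ is an array with $K_{l-1}$ columns, called \emph{lines}, and each line belongs to one copy of the $l$-th constituent. Applying $\sigma$ and $\lambda$ line by line defines $\sigma(\bu)$ and $\lambda(\bu)\in G_l$. The $L$-dimensional QBTC is a level-$L$ block, the \emph{root}, with $N=N_L$ qubits.

The physical errors are independent and have a common known law on $\cP$. Syndromes are measured perfectly, as in \cite{QBTC,MQBTC}. For a level-$0$ block, $U_b$ is its error. For a higher block, put
\[
U_b=\lambda(U_{b_1},\dots,U_{b_n}),\qquad \sigma_b=\sigma(U_{b_1},\dots,U_{b_n}).
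\]
Let $S_b$ collect $\sigma_b$ and all syndromes below it. Disjoint blocks have independent pairs $(S_b,U_b)$. We write $q_b(u)=\Pr(U_b=u\mid S_b)$, which accounts for degeneracy. A decoder sees all syndromes and succeeds if it outputs $U_{\rm root}$. The least possible failure probability is that of ML decoding,
\[
\eps_L=\E\bigl[1-\max_u q_{\rm root}(u)\bigr].
\]

To describe the useful noise range, let
\[
\tau_m=\prod_{l>m}(3n_l)^{-D_m/D_{l-1}} .
\]
These numbers satisfy
\begin{equation}\label{eq:tau}
\tau_l=(3n_l\tau_{l-1})^{d_l}\le1,\qquad \log(1/\tau_l)=O(l).
\end{equation}
We say that the channel is \emph{below the ML threshold} if
\begin{equation}\label{eq:below}
3\sqrt{\eps_m}<\tau_m\quad\text{for some }m .
\end{equation}
By Theorem~\ref{thm:exp} below, this implies $\eps_L\to0$. For bounded constituents $\tau_m\ge(3\bar n)^{-2}$, so \eqref{eq:below} holds exactly when some decoder has vanishing failure probability. For the growing families $\log N_L=\Theta(L^2)$, so \eqref{eq:below} holds exactly when some decoder has failure probability $N^{-\Omega(1)}$.

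\section{Multidimensional QBTC decoders}\label{sec:dec}

\subsection{The list decoder}

Let $a_b$ be the conditional probability of the observed $\sigma_b$ given $S_{b_1},\dots,S_{b_n}$. Bayes' rule gives the recursion of \cite{Poulin}:
\begin{equation}\label{eq:bayes}
a_b\,q_b(u)=\sum_{\bu:\ \sigma(\bu)=\sigma_b,\ \lambda(\bu)=u}\ \prod_{i=1}^n q_{b_i}(u_i).
\end{equation}
We replace each $q_b$ by a sparse lower bound $\tilde q_b$, stored as a list in decreasing order of value.

A \emph{sweep} has a parameter $t\in(0,1)$. At level $0$, $\tilde q_b$ is the channel law. The higher blocks are processed from the inner layer outwards, as follows.
\begin{enumerate}
\item Give each tuple the weight $W(\bu)=\prod_i\tilde q_{b_i}(u_i)$, and \emph{keep} those with $W(\bu)\ge t$. Find them by depth-first search, leaving a list as soon as the partial product falls below $t$.
\item Let $h_b$ be $1$ minus the total weight of the kept tuples.
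\item Let $f_b(u)$ be the total weight of the kept tuples with $\sigma(\bu)=\sigma_b$ and $\lambda(\bu)=u$. Put $F_b=\sum_uf_b(u)$.
\item Output $\tilde q_b=f_b/(F_b+h_b)$ and $\eta_b=1-\sum_u\tilde q_b(u)$.
\end{enumerate}
Given a tolerance $\delta$, the decoder runs sweeps with $t=\frac12,\frac14,\frac18,\dots$ until $\eta_{\rm root}\le\delta$. It then returns a maximizer of $\tilde q_{\rm root}$.

The term $h_b$ in step 4 allows for the possibility that all the discarded mass matches the syndrome. This is what makes $\eta_{\rm root}$ a certificate. The only feedback from the outer layer is a request for longer lists.

\subsection{The merged decoder}

This decoder has a depth $m$. For each level-$m$ block, it computes the exact marginal of every logical qubit by enumeration. It then makes one forward pass through layers $m+1,\dots,L$. On each line, a SISO unit combines the incoming marginals with the syndrome and outputs the marginals of the logical qubits. The decision is the most likely Pauli for each logical qubit of the root. For $m=1$, this is the first forward pass of the turbo decoder of \cite{MQBTC}.

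We count arithmetic operations and comparisons on real numbers, and bit operations. With a syndrome trellis \cite{BCJR}, a line of layer $l$ costs $O(k_ln_l2^{n_l-k_l})$. The total is therefore
\[
N\cdot O\Bigl(4^{N_m}N_m^{O(1)}+\sum_{m<l\le L}\frac{K_l}{N_l}\,n_l2^{n_l-k_l}\Bigr).
\]
For fixed $m$ and bounded constituents this is $O(N)$, because $K_l/N_l$ decays geometrically. Taking the largest $m$ with $4^{N_m}\le\log N$ gives $m\to\infty$. The cost is then $N^{1+o(1)}$, both for bounded constituents and for the growing families.

\section{Analysis and Results}\label{sec:res}

\begin{theorem}\label{thm:list}
Let $0<\delta\le1/3$.

(a) For every syndrome of positive probability, the list decoder halts with $\|\tilde q_{\rm root}-q_{\rm root}\|_1\le\delta$. Its conditional failure probability is at most $1+3\delta$ times that of ML decoding. In particular, it fails with probability at most $(1+3\delta)\eps_L$.

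(b) If the constituents are bounded and the channel is below the ML threshold, then for every $\alpha>0$ the expected running time is $O(N^{1+\alpha}\delta^{-\alpha})$. The implied constant does not depend on $L$ or $\delta$.

(c) For each growing family and each $\alpha>0$, the same time bound holds on all depolarizing channels below some positive noise rate.
\end{theorem}

The decoder is deterministic and does not depend on $\alpha$. Thus $\delta=1/(3N)$ gives the claim in the abstract. Parts (a) and (b) apply to every constituent simulated in \cite{MQBTC,Zhang,Wu}, whether CSS or not. No decoder, with any number of iterations or amount of training, can lower the failure probability by more than the factor $1+3\delta$.

\begin{theorem}\label{thm:exp}
The limit
\[
\gamma=\lim_{L\to\infty}\frac{-\log\eps_L}{D_L}\in[0,\infty]
\]
exists, and it is positive if and only if \eqref{eq:below} holds. There is a nondecreasing sequence $\gamma_m\to\gamma$ such that, for all $L\ge m$, the merged decoder of depth $m$ fails with probability at most $3K_Le^{-\gamma_mD_L}$.

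If the constituents are self-dual CSS codes and the error is not deterministic, then $\gamma<\infty$ and $\gamma-\gamma_m=O(m^2/D_m)$.
\end{theorem}

Here self-dual means that the $X$ and $Z$ checks have the same matrix, as for Hamming, BCH and many-hypercube constituents. When $0<\gamma<\infty$, letting $m\to\infty$ gives failure probability $\eps_L^{1-o(1)}$. The last statement also limits the turbo effect. Once $m$ layers are merged, further iterations can add only $O(m^2/D_m)$ to the exponent $\gamma_m$. Table~\ref{tab:sum} summarizes the guarantees.

\begin{table}[t]
\centering
\caption{Proved guarantees. The optimal failure probability is $\eps_L$.}
\label{tab:sum}
\resizebox{\columnwidth}{!}{%
\begin{tabular}{lllll}
\hline
result & constituents & noise & failure & time\\
\hline
\cite{Poulin} & bounded, $k=1$ & any & $\eps_L$ & $O(N)$\\
Thm.~\ref{thm:list}(b) & bounded, any $k$ & below ML threshold & $(1+1/N)\eps_L$ & $N^{1+o(1)}$ expected\\
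Thm.~\ref{thm:list}(c) & growing families & small constant & $(1+1/N)\eps_L$ & $O(N^{1+\alpha})$ expected\\
Thm.~\ref{thm:exp} & growing families & below ML threshold & $\eps_L^{1-o(1)}$ & $N^{1+o(1)}$ worst case\\
\hline
\end{tabular}}
\end{table}

\subsection{Bhattacharyya coefficients and patterns}

Let an observation $O$ and an unknown $U$ in an $\mathbb F_2$-space have joint law $\pi$ and posterior $q$. Put
\begin{align*}
z(\Delta)&=\sum_u\sqrt{q(u)q(u+\Delta)},\\
Z(\Delta)&=\E z(\Delta)=\sum_{o,u}\sqrt{\pi(o,u)\pi(o,u+\Delta)} .
\end{align*}
We write $Z_l$ for the coefficients of $(S_b,U_b)$ at level $l$. We have $Z(\Delta)\le Z(0)=1$. By Cauchy--Schwarz, $Z$ can only increase if part of $O$ is discarded, or if $U$ and $\Delta$ are both projected onto one qubit.

Now take independent pairs $(O_i,U_i)$ with coefficients $Z^{(i)}$, and linear maps $\sigma,\lambda$ of the tuple $(U_i)$. Observe all the $O_i$ and the value of $\sigma$, and let the unknown be the value of $\lambda$. Then
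\begin{equation}\label{eq:union}
Z(\Delta)\le\sum_{M:\ \sigma(M)=0,\ \lambda(M)=\Delta}\ \prod_iZ^{(i)}(M_i).
\end{equation}
To see this, expand each product of two probabilities as a sum over pairs of tuples, and use $\sqrt{\sum x_j}\le\sum\sqrt{x_j}$. The two tuples in a pair differ by such an $M$. We also use
\begin{equation}\label{eq:binom}
\sum_{w\ge d}\binom nwx^w\le(nx)^d\qquad(d\ge2,\ 0\le nx\le1),
\end{equation}
which follows from $\sum_{w\ge2}1/w!<1$.

An \emph{$m$-pattern} in a level-$l$ block assigns a vector $M_c\in G_m$ to each level-$m$ block $c$ inside it. Applying $\lambda$ repeatedly defines $M_b$ for the higher blocks, and the top vector is the \emph{value} of the pattern. The pattern is \emph{silent} if $\sigma$ vanishes at all levels above $m$.

A silent pattern with nonzero value has a \emph{tree}. Start from the top block and recursively include every child $c$ with $M_c\ne0$, down to level $m$. By \eqref{eq:dist}, a node of level $i>m$ has at least $d_i$ children in the tree. Hence there are at least $D_l/D_m$ leaves. Setting the level-$m$ entries outside the tree to zero gives another silent pattern with the same value.

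\subsection{Few logical errors compete}

In this subsection, fix a level $m_0$ satisfying \eqref{eq:below}. Choose $\kappa>0$ with $2\sqrt{\eps_{m_0}}\le e^{-\kappa}\tau_{m_0}$. For $l\ge m_0$ and $\Delta\in G_l$, let $|\Delta|$ be the least number of nonzero entries of a silent $m_0$-pattern with value $\Delta$. Silent patterns form a group, so $|\Delta+\Delta'|\le|\Delta|+|\Delta'|$.

\begin{lemma}\label{lem:count}
Let $B_l(w)=\{\Delta\in G_l:|\Delta|\le w\}$ and $\Gamma_l=K_{m_0}\log4+\bar d\log N_l$. Then $\log\#B_l(w)$ is at most
\[
\Gamma_l\cdot\min\Bigl\{\Bigl(\frac{wD_{m_0}}{D_l}\Bigr)^{\bar d},\ \ w\prod_{m_0<i\le l}\Bigl(1-\frac1{n_i}\Bigr)\Bigr\}.
\]
\end{lemma}

\begin{IEEEproof}
Let $T$ be a set of $d_i-1$ positions of the $i$-th constituent. By \eqref{eq:dist}, on the kernel of $\sigma$ the map $\lambda$ depends only on the entries outside $T$. Extending linearly, we obtain linear maps $\phi_{T,j}$ such that
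\begin{equation}\label{eq:erase}
\lambda(x)=\sum_{j\notin T}\phi_{T,j}(x_j)\quad\text{whenever }\sigma(x)=0 .
\end{equation}
Acting line by line, they map $G_{i-1}$ to $G_i$, and there are at most $n_i^{d_i}$ of them. Call a vector of $G_l$ \emph{elementary} if it is the image of a vector of $G_{m_0}$ under one such map per layer. There are at most $e^{\Gamma_l}$ elementary vectors, and $0$ is one of them.

Take a nonzero $\Delta\in B_l(w)$ and the tree of a minimal pattern, which has at most $w$ leaves. Give each leaf the label $\rho=1$. If a node $b$ of level $i$ has children in the tree with labels $\rho_1\ge\rho_2\ge\cdots$, put
\[
\rho(b)=\sum_{j\ge d}\rho_j,\qquad d=d_i .
\]
Apply \eqref{eq:erase} with $T$ the positions of the first $d-1$ children. By induction, $M_b$ is a sum of $\rho(b)$ elementary vectors.

The largest label is dropped, so $\rho(b)\le(1-1/n_i)\sum_j\rho_j$. Next, with $x=\rho(b)/\rho_d\ge1$, the AM--GM inequality gives
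\[
\sum_j(\rho_j/\rho_d)^{1/\bar d}\ge d-1+x\ge d\,x^{1/d}\ge d\,x^{1/\bar d}.
\]
Thus $d_i\,\rho(b)^{1/\bar d}\le\sum_j\rho_j^{1/\bar d}$. Iterating these two inequalities down to the leaves bounds the top label by the minimum in the statement. There are at most $e^{\Gamma_l\rho}$ sums of at most $\rho$ elementary vectors.
\end{IEEEproof}

\begin{lemma}\label{lem:tail}
Consider a block of level $l\ge m_0$, with syndromes $S$ and logical error $U$. Given $S$, draw $U'$ from the posterior, independently of $U$. For all $w>0$ and $\Delta\in G_l$,
\begin{align}
\Pr(|U+U'|\ge w)&\le e^{-\kappa w},\label{eq:tail}\\
Z_l(\Delta)&\le2e^{-\kappa|\Delta|/4}.\label{eq:Ztail}
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $E$ be the physical error. Draw a conditionally independent $E'$ from its posterior given $S$, and let $U'$ be the logical error of $E'$. Then $E'$ has the same law and the same syndromes as $E$. So $M_c=U_c(E)+U_c(E')$ is a silent $m_0$-pattern with value $U+U'$.

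If $M_c\ne0$, the ML decoder of block $c$ fails on $E$ or on $E'$. For each of the two errors separately, these failures are independent across blocks and have probability $\eps_{m_0}$. Suppose $M_c\neq0$ on a given set of $v$ blocks. There are $2^v$ ways to assign each of them to $E$ or $E'$, and one error receives at least $v/2$ blocks. The event therefore has probability at most $(2\sqrt{\eps_{m_0}})^v\le(e^{-\kappa}\tau_{m_0})^v$.

Let $g_i$ be the sum of $\tau_{m_0}^{\#\text{leaves}}$ over all subtrees of a level-$i$ block that have their leaves at level $m_0$ and at least $d_j$ children at each node of level $j>m_0$. Then $g_{m_0}=\tau_{m_0}$ and
\[
g_i=\sum_{v\ge d_i}\binom{n_i}{v}g_{i-1}^v .
\]
By \eqref{eq:tau} and \eqref{eq:binom}, induction gives $g_i\le\tau_i\le1$. If $|U+U'|\ge w$, the tree of $M$ has at least $w$ leaves. A union bound over trees gives probability at most $e^{-\kappa w}g_l$, which proves \eqref{eq:tail}.

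For \eqref{eq:Ztail}, let $\Delta\neq0$, fix $S$ and $U'$, and put $A=\{u:|u+U'|\ge|\Delta|/2\}$. By subadditivity, for every $u$ one of $u$ and $u+\Delta$ lies in $A$. Cauchy--Schwarz gives $z(\Delta)\le2\sqrt{q(A)}$. Now average, using Jensen's inequality and \eqref{eq:tail}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:list}}

Fix $0<\theta\le1/16$. This parameter appears only in the analysis. Define
\[
R_b=\sum_uq_b(u)^\theta\ge1,\qquad V_b=\prod_{i}R_{b_i}.
\]

\emph{Step 1: the certificate.} We show by induction that $\tilde q_b\le q_b$ pointwise. Suppose this holds for the children. The kept weights are then a lower bound on the product law $\prod_iq_{b_i}$, and they miss a total mass $h_b$. By \eqref{eq:bayes}, $f_b\le a_bq_b$ and $a_b\le F_b+h_b$. Hence $\tilde q_b\le q_b$, and
\[
\|\tilde q_b-q_b\|_1=\eta_b=\frac{h_b}{F_b+h_b}\le\frac{h_b}{a_b}.
\]

A tuple that is not kept has $W\le t^{1-\theta}W^\theta$, and $\sum_\bu W(\bu)^\theta\le V_b$. The lists of the children miss at most $\sum_i\eta_{b_i}$ of the product law. Therefore
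\[
\eta_b\le\frac1{a_b}\Bigl(\sum_i\eta_{b_i}+t^{1-\theta}V_b\Bigr).
\]
Unrolling this from level $0$, where $\eta=0$, gives
\begin{equation}\label{eq:Y}
\eta_{\rm root}\le\sqrt t\;Y,\qquad Y=\sum_bV_b\prod_{b'\supseteq b}\frac1{a_{b'}} .
\end{equation}
The sum runs over blocks of positive level, and $b'$ runs over $b$ and its ancestors. Since $1\le Y<\infty$, the decoder halts. All its sweeps have $t\ge t_*=(\delta/Y)^2/2$.

\emph{Step 2: the decision.} Write $q=q_{\rm root}$. Let $\hat u$ be the output and $u^*$ an ML decision. Then
\[
q(\hat u)\ge\tilde q(\hat u)\ge\tilde q(u^*)\ge q(u^*)-\delta .
\]
If $\hat u\ne u^*$, we also have $q(\hat u)\le1-q(u^*)$. In that case $1-q(u^*)\ge(1-\delta)/2\ge1/3$, and so
\[
1-q(\hat u)\le1-q(u^*)+\delta\le(1+3\delta)(1-q(u^*)).
\]
This proves (a).

\emph{Step 3: moments.} Define
\[
\Psi_l=\sum_{\Delta\ne0}Z_l(\Delta)^\theta,\qquad \Xi=\sum_{l\ge0}n_{l+1}\Psi_l .
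\]
Let $c$ have level $l$, and let $u^*$ maximize $q_c$. Then $q_c(u)\le\sqrt{q_c(u)q_c(u^*)}\le z(u+u^*)$, so $R_c\le1+\sum_{\Delta\ne0}z(\Delta)^\theta$. The inequalities of Minkowski and Jensen give
\begin{equation}\label{eq:R}
(\E R_c^2)^{1/2}\le1+\Psi_l\le e^{\Psi_l}.
\end{equation}
Averaging first over $U_c$ given $S_c$, we also obtain
\begin{equation}\label{eq:R2}
\E\sqrt{\frac{R_c}{q_c(U_c)}}=\E\Bigl[\sqrt{R_c}\sum_u\sqrt{q_c(u)}\Bigr]\le\E R_c^2\le e^{2\Psi_l}.
\end{equation}

The true tuple is one of the terms in \eqref{eq:bayes} for $u=U_b$. Hence
\[
\frac1{a_b}\le\frac{q_b(U_b)}{\prod_iq_{b_i}(U_{b_i})}.
\]
Multiply this over the path from $b$ to the root. The factors belonging to the path cancel, except for $q_{\rm root}(U_{\rm root})\le1$. Let $\mathcal C(b)$ be the set of children of path blocks that are not themselves on the path. We get
\[
V_b\prod_{b'\supseteq b}\frac1{a_{b'}}\le\prod_{c\in\mathcal C(b)}\frac{R_c}{q_c(U_c)} .
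\]
The blocks of $\mathcal C(b)$ are disjoint, so these factors are independent. At most $n_{l+1}$ of them have level $l$. The sum defining $Y$ has at most $N$ terms, and \eqref{eq:R2} yields
\begin{equation}\label{eq:EY}
\E\sqrt Y\le Ne^{2\Xi}.
\end{equation}

\emph{Step 4: the cost.} Consider a level-$l$ block $b$ during one sweep. For each length, at most $t^{-\theta}V_b$ partial tuples have weight at least $t$. Evaluating $\sigma$ and $\lambda$ on a kept tuple costs $O(n_l^2K_{l-1})=O(n_lN_l)$. Equal outputs are merged in a binary trie, and at most $1/t$ entries are sorted. The block therefore costs
\[
O\bigl(n_lN_l\,t^{-\theta}V_b\log(2/t)\bigr).
\]

Put $n_*=\max_{l\le L}n_l$ and $X=\sum_bN_{l(b)}V_b$, where $l(b)\ge1$ is the level of $b$. There are $O(\log(1/t_*))$ sweeps, and $\log^2(2/t_*)=O_\theta(t_*^{-\theta})$. So the total cost is
\[
O_\theta\bigl(n_*X\,(Y/\delta)^{4\theta}\bigr).
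\]
By \eqref{eq:R} and the independence of siblings, $(\E X^2)^{1/2}\le LNe^{\Xi}$. Since $8\theta\le1/2$, Jensen's inequality gives $\E Y^{8\theta}\le(\E\sqrt Y)^{16\theta}$. By Cauchy--Schwarz and \eqref{eq:EY}, the expected cost is
\begin{equation}\label{eq:cost}
O_\theta\bigl(e^{2\Xi}\,n_*L\,N^{1+8\theta}\delta^{-4\theta}\bigr).
\end{equation}
In both (b) and (c) we have $n_*L=N^{o(1)}$. Taking $\theta\le\alpha/9$, it remains to prove that $\Xi<\infty$.

\emph{Step 5: finiteness of $\Xi$.} Under the hypotheses of (b), $\Gamma_l=O(l)$. The second bound of Lemma~\ref{lem:count} shows that, for all large $l$ and all $w$,
\[
\log\#B_l(w)\le\Gamma_l(1-1/\bar n)^{l-m_0}w\le\kappa\theta w/8 .
\]
Every nonzero $\Delta\in G_l$ has $|\Delta|\ge2^{l-m_0}$. By \eqref{eq:Ztail},
\[
\Psi_l\le2\sum_{w\ge2^{l-m_0}}e^{-\kappa\theta w/8}
\]
for all large $l$. This is summable in $l$, and each earlier $\Psi_l$ is at most $4^{K_l}$. This proves (b).

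For (c), combine \eqref{eq:union}, \eqref{eq:dist} and the subadditivity of $x^\theta$ to get
\[
\Psi_l\le\sum_{w\ge d_l}\binom{n_l}{w}\Psi_{l-1}^w .
\]
At depolarizing rate $p$ we have $\Psi_0=3\bigl(2\sqrt{p(1-p)/3}+2p/3\bigr)^\theta$, which is at most $\tau_0/2$ for small $p$. Then \eqref{eq:tau} and \eqref{eq:binom} give $\Psi_l\le\tau_l2^{-D_l}$ by induction. Since $n_{l+1}\tau_l\le1$, the series $\Xi$ converges. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:exp}}

We first give a lower bound that holds for every decoder.

\begin{lemma}\label{lem:two}
Suppose that a silent $m$-pattern $M$ in the root has nonzero value and $r$ nonzero entries, each with $Z_m(M_c)\ge e^{-v}$. Then
\[
\eps_L\ge\tfrac12\exp\bigl(-rv-\sqrt r\,(v+1)\bigr).
\]
\end{lemma}

\begin{IEEEproof}
Let $\mu(s,u)$ be the joint law of all level-$m$ pairs $(S_c,U_c)$, and put $\nu(s,u)=\mu(s,u+M)$. The outcomes $(s,u)$ and $(s,u+M)$ have the same syndromes and different logical errors. A decoder fails on at least one of them, so $\eps_L\ge\frac12\sum\min(\mu,\nu)$.

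Let $Z=\prod_cZ_m(M_c)\ge e^{-rv}$, and let $Q=\sqrt{\mu\nu}/Z$. This is a product probability law. Under $Q$, the variable $\xi=\frac12\log(\mu/\nu)$ is a sum of $r$ independent terms $\xi_c$. Each is symmetric, because adding $M_c$ to $u_c$ preserves $Q$ and changes the sign of $\xi_c$. Thus
\[
\E_Q\cosh\xi_c=\E_Qe^{\xi_c}\le1/Z_m(M_c)\le e^v .
\]
The function $\cosh\sqrt x$ is convex, so $\E_Q\xi_c^2\le(v+1)^2$. Hence $\E_Q|\xi|\le\sqrt r(v+1)$. Finally,
\[
\sum\min(\mu,\nu)=Z\,\E_Qe^{-|\xi|}\ge Ze^{-\E_Q|\xi|}.
\]
\end{IEEEproof}

\emph{Step 1: achievability.} Let $\beta_l$ be the largest coefficient $Z(P)$, over nonzero $P\in\cP$ and over the single logical qubits of a level-$l$ block $b$, with observation $S_b$. Then
\begin{equation}\label{eq:beta}
\max_{\Delta\ne0}Z_l(\Delta)\le\beta_l\le3\sqrt{\eps_l}.
\end{equation}
The first inequality follows by projection. For the second, if $\max q_b=1-x$, each marginal puts mass at least $1-x$ on one Pauli. Its coefficients $z(P)$ are then at most $2\sqrt x+x\le3\sqrt x$, and we apply Jensen's inequality.

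The inputs of a SISO unit come from disjoint blocks. By induction, each message of the merged decoder is the exact posterior of its qubit given the syndromes from which it was computed. Define $\beta'_l$ like $\beta_l$, but with these smaller observations. Then $\beta'_m=\beta_m$ and $\beta_l\le\beta'_l$. By \eqref{eq:union}, \eqref{eq:dist} and \eqref{eq:binom},
\[
\beta'_l\le(3n_l\beta'_{l-1})^{d_l}.
\]
(If $3n_l\beta'_{l-1}>1$, this is trivial.) Define $\gamma_m=D_m^{-1}\log(\tau_m/\beta_m)$. Comparison with \eqref{eq:tau} gives
\[
\beta_L\le\beta'_L\le\tau_Le^{-\gamma_mD_L}.
\]

Thus $\gamma_L\ge\gamma_m$. Since $\gamma_m\ge D_m^{-1}\log\tau_m\to0$, the sequence has a limit $\gamma_\infty\in[0,\infty]$. Each final decision is wrong with probability at most $\sum_{P\ne0}Z(P)\le3\beta'_L$. This proves the bound $3K_Le^{-\gamma_mD_L}$. As $\log K_L=o(D_L)$, it follows that $\liminf(-\log\eps_L)/D_L\ge\gamma_\infty$.

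If \eqref{eq:below} holds, then $\gamma_\infty>0$ by \eqref{eq:beta}. Conversely, if $\gamma_\infty>0$, then $\eps_L=e^{-\Omega(D_L)}$, and \eqref{eq:below} holds by \eqref{eq:tau}.

\emph{Step 2: converse.} We show that $\limsup(-\log\eps_L)/D_L\le\gamma_\infty$. This is trivial if $\gamma_\infty=\infty$. If $\gamma_\infty=0$, then $\beta_L\ge\tau_L$, so $\eps_L\ge\tau_L^2/9$ and the claim follows.

In the remaining case, Lemmas~\ref{lem:count} and \ref{lem:tail} apply, and $\beta_l=e^{-(\gamma_\infty+o(1))D_l}$. Fix $j\ge0$, put $L=m+j$, and let $m\to\infty$. The ratio $r=D_L/D_m$ stays between $2^j$ and $\bar d^{\,j}$. Define
\[
w=4\gamma_\infty D_L/\kappa,\qquad\cD=B_m(2w),\qquad J=N_L/N_m .
\]
The first bound of Lemma~\ref{lem:count} gives $\log\#\cD=O(m^2)$. Hence $H=J\cdot\#\cD=e^{o(D_m)}$.

By \eqref{eq:tail} and averaging over $U'$, there is a function $\hat u$ such that $\Pr(|U_c+\hat u(S_c)|\ge w)\le e^{-\kappa w}$ for each level-$m$ block $c$. Call an outcome \emph{good} if $|U_c+\hat u(S_c)|<w$ for all $J$ blocks, and \emph{bad} otherwise.

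In the sum defining $\beta_L$, split both probabilities under each square root into their good and bad parts. By Cauchy--Schwarz, the terms with a bad part contribute at most $2\sqrt{Je^{-\kappa w}}=o(\beta_L)$. Two good outcomes with equal syndromes differ by a silent $m$-pattern with entries in $\cD$. The argument for \eqref{eq:union} therefore gives
\begin{equation}\label{eq:split}
(1-o(1))\,\beta_L\le\sum_M\prod_cZ_m(M_c),
\end{equation}
where $M$ runs over silent $m$-patterns with nonzero value and entries in $\cD$.

Every such pattern has at least $r$ nonzero entries, and at most $H^i$ patterns have exactly $i$. By \eqref{eq:beta}, those with $i>r$ contribute at most $\sum_{i>r}(H\beta_m)^i=o(\beta_L)$. So some pattern with exactly $r$ nonzero entries satisfies
\[
\prod_cZ_m(M_c)\ge\frac{\beta_L}{2H^r}=e^{-(r\gamma_\infty+o(1))D_m}.
\]
Each of its $r$ factors is at most $\beta_m$, so each is at least $e^{-(\gamma_\infty+o(1))D_m}$. Lemma~\ref{lem:two} now gives
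\[
\limsup_{L\to\infty}\frac{-\log\eps_L}{D_L}\le\gamma_\infty(1+2^{-j/2}).
\]
Letting $j\to\infty$ shows that $\gamma$ exists and equals $\gamma_\infty$.

\emph{Step 3: self-dual CSS constituents.} Let $I_l$ be the support of an $X$-type logical operator of weight $d_l$ in layer $l$. By self-duality, repeating any one of $X,Y,Z$ on $I_l$ gives a nontrivial logical operator.

Take any nonzero $\Delta\in G_m$ and place it on the level-$m$ blocks with addresses in $I_{m+1}\times\dots\times I_L$. At each level, all nonzero blocks carry the same vector. Each line is therefore zero or carries one Pauli repeated on $I_l$. By induction the pattern is silent, has nonzero value and has $D_L/D_m$ nonzero entries. Lemma~\ref{lem:two} with $L\to\infty$ gives
\begin{equation}\label{eq:upper}
\gamma\le-D_m^{-1}\log Z_m(\Delta).
\end{equation}

If the error is not deterministic, some nonzero $\Delta$ has $Z_0(\Delta)>0$, so $\gamma<\infty$. If $\gamma=0$, then $\gamma-\gamma_m\le D_m^{-1}\log(1/\tau_m)=O(m/D_m)$. If $\gamma>0$, then \eqref{eq:split} with $j=0$ provides, for large $m$, a nonzero $\Delta$ with $Z_m(\Delta)\ge\beta_m/(2\#\cD)$. Substituting it in \eqref{eq:upper} yields $\gamma\le\gamma_m+O(m^2/D_m)$. \hfill$\blacksquare$

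\section{Conclusions}\label{sec:concl}

Multidimensional QBTCs with bounded constituents can be decoded within a factor $1+o(1)$ of the optimal failure probability, in almost linear expected time, at every noise level below the ML threshold. This extends Poulin's result, in approximate form, to any number of logical qubits per constituent. For the constant-rate Hamming and BCH families, the ML threshold and error exponent are attained in almost linear worst-case time.

The time bounds are asymptotic. The constant $e^{2\Xi}$ in \eqref{eq:cost} can be enormous, so we do not claim a speed advantage over turbo decoding at three layers. We do not compute the numerical values of the ML thresholds, and we assume perfect syndrome measurements. For the growing families, it remains open whether the factor $1+o(1)$ can be achieved efficiently up to the threshold.

\section{LLM Usage Disclaimer}
This paper, including its proofs, was written by a large language model. No simulation or program was run. The numerical threshold estimates come from the cited works.

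\end{document}
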